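\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\Bi}{Bi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Unlabelled transmission eigenvalues]{On the inverse transmission eigenvalue problem with unlabelled eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the transmission eigenvalues of a ball, given only as a subset of the complex plane, determine its radius $b$ and its spherically symmetric refractive index $\rho$. Angular momenta, multiplicities and real eigenvalues are not needed, and finitely many eigenvalues may be missing. The index is assumed to be smooth near the boundary, to meet the value $1$ there with finite order of contact, and to satisfy $r^2\rho(r)\le b^2-c(b-r)$, a condition weaker than non-trapping. In the interior it is merely measurable, $\rho-1$ may change sign, and the travel time is arbitrary. We also show that the eigenvalues of a M\"untz set of angular momenta determine any measurable index which has a limit at the centre and for which $\rho-1$ has one sign near the boundary.
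\end{abstract}

\maketitle

\section{Introduction}

The interior transmission problem goes back to the work of Kirsch \cite{kir} and of Colton and Monk \cite{cm} on the far fields of penetrable media. For the ball $\Omega_b\subset\mathbb R^3$ of radius $b$ and a radial refractive index it reads
\begin{equation}\label{itp}
\begin{cases}
\Delta w+\lambda\rho(r)w=0,\quad \Delta v+\lambda v=0,& r=|\mathbf x|<b,\\
w=v,\quad \partial_rw=\partial_rv,& r=b.
\end{cases}
\end{equation}
Throughout, $\rho$ is measurable and lies between two positive constants. We write $\Sigma(b,\rho)$ for the set of transmission eigenvalues, that is, of those $\lambda\in\mathbb C$ for which \eqref{itp} has a nontrivial solution $w,v\in L^2(\Omega_b)$ with $w-v\in H_0^2(\Omega_b)$.

The basic inverse question, emphasized in \cite{agp,llwy}, is whether $\Sigma(b,\rho)$ determines $\rho$. Separation of variables splits \eqref{itp} into one-dimensional problems indexed by the angular momentum $\ell=0,1,\dots$. The available uniqueness theorems for variable $\rho$ use \emph{labelled} data: one is told to which $\ell$ an eigenvalue belongs, and with what multiplicity.

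Most of these theorems concern the special eigenvalues, those with $\ell=0$, and depend on the travel time $a=\int_0^b\sqrt\rho\,dr$. After the pioneering paper of McLaughlin and Polyakov \cite{mp}, Aktosun, Gintides and Papanicolaou \cite{agp} obtained uniqueness for $a<b$, and for $a=b$ with one further constant; see also \cite{byy,cl}. For $a>b$ the known results require norming constants or a part of $\rho$ \cite{wx,xyby}. Non-real special eigenvalues are studied in \cite{by,clm,xyby}. Liu, Lyu, Wei and Yang \cite{llwy} extended the theory to piecewise $W_2^1$ indices. Bu, Deng, Jiang and Zhang \cite{bdjz} treated further piecewise smooth indices and found two step functions with the same special eigenvalues.

Cakoni, Colton and Gintides \cite{ccg} used all angular momenta. They proved uniqueness when $\rho$ is $C^2$, $\rho-1$ has one sign in the whole ball, and $\rho(0)$ is known. Gintides and Pallikarakis \cite{gp} allowed a jump; see \cite[Section 2.1]{cv} for a recent survey. Here too the labels are essential, because the proof factorizes the characteristic function of each $\ell$ separately. The set $\Sigma(b,\rho)$ does not carry these labels. It superposes infinitely many sequences, which may have points in common.

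In this paper we solve the problem without labels for the following class. We call $\rho$ \emph{admissible} if
\begin{itemize}
\item[(A)] $\rho$ is $C^\infty$ on some interval $[b-\delta,b]$, $\rho(b)=1$, and $\rho^{(m)}(b)\ne0$ for some $m\ge1$;
\item[(B)] $r^2\rho(r)\le b^2-c(b-r)$ almost everywhere in $(0,b)$, for some $c>0$.
\end{itemize}
Finite order contact as in (A) is the boundary behaviour considered in \cite{clm,xyby} and in \cite[Section 5]{llwy}. Given (A), condition (B) holds if $\rho\le1$, and it holds if $\rho$ satisfies the Herglotz non-trapping condition $(r\sqrt\rho)'>0$ on $[0,b]$. It allows any number of interior jumps, sign changes of $\rho-1$, and arbitrarily large $a$. Our main result, Theorem \ref{main}, is that
\begin{quote}
\emph{for admissible indices, the set $\Sigma(b,\rho)\setminus\mathbb R$, known up to finitely many points, determines $b$ and $\rho$.}
\end{quote}
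We know of no earlier uniqueness theorem for a variable index from the bare spectrum. For indices that violate (A) or (B), for example those with $\rho(b)\ne1$, the unlabelled problem remains open. For labelled data, Theorem \ref{labelled} removes the smoothness, the global sign condition and the knowledge of $\rho(0)$ from the theorem of \cite{ccg}, and it needs only a set of $\ell$ with $\sum 1/\ell=\infty$.

The proof of the main theorem starts from the eigenvalues farthest from the real axis. They come from glancing waves and form sequences $b^2\lambda\approx\nu^2+z_j\nu^{4/3}$, $\nu=\ell+\frac12$, where the $z_j$ are zeros of an Airy integral. Their labels can be read off from their positions. Each sequence is then interpolated to complex $\nu$ and continued analytically away from glancing. There it reveals the travel times of shallow rays, and finally the whole index.

Several tools are classical. Interpolation in the angular momentum is due to Regge \cite{regge}, and Ramm \cite{ramm} combined it with a M\"untz condition. We use Cherry's construction at a turning point \cite{cherry} and the Abel inversion of Herglotz and Wiechert. Eigenvalue-free regions for a contrast vanishing at the boundary were obtained on general domains by Vodev \cite{vodev}; Lemma \ref{free} is a result of that kind for the ball.

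The paper is organized as follows. Section 2 reduces \eqref{itp} to the half-line. Section 3 gives the behaviour of the Weyl-Titchmarsh function in three regimes, and Section 4 describes the non-real eigenvalues. The inverse problems with unlabelled and with labelled eigenvalues are solved in Sections 5 and 6.

\section{Liouville transformation}

Put $t=\log(b/r)$ and
\[
p(t)=e^{-2t}\rho(be^{-t}),\qquad p_0(t)=e^{-2t},\qquad q=1-p .
\]
From now on $\lambda$ denotes the normalized parameter, which is $b^2$ times the one in \eqref{itp}. If $Y_\ell$ is a spherical harmonic of degree $\ell$, then $w=r^{-1/2}y(t)Y_\ell$ solves the first equation in \eqref{itp} exactly when
\begin{equation}\label{ode}
-y''+(\nu^2-\lambda p(t))y=0,\qquad t>0,
\end{equation}
with $\nu=\ell+\frac12$. We consider \eqref{ode} for all $\nu$ with $\Re\nu>0$. Let $y_p(t;\nu,\lambda)$ be the solution of
\begin{equation}\label{jost}
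y_p(t)=e^{-\nu t}-\lambda\int_t^\infty\frac{\sinh\nu(s-t)}{\nu}\,p(s)y_p(s)\,ds,
\end{equation}
and define the characteristic function
\begin{equation}\label{D}
D_p(\nu,\lambda)=y_p(0)y_{p_0}'(0)-y_p'(0)y_{p_0}(0)=-\lambda\int_0^\infty(p-p_0)y_py_{p_0}\,dt .
\end{equation}

\begin{lemma}\label{basic}
The functions $y_p$ and $D_p$ are holomorphic in $(\nu,\lambda)$ for $\Re\nu>0$, $\lambda\in\mathbb C$, and $|e^{\nu t}y_p|\le \exp(C|\lambda|^{1/2})$. Moreover, $\lambda/b^2\in\Sigma(b,\rho)$ if and only if $D_p(\ell+\frac12,\lambda)=0$ for some $\ell\ge0$.
\end{lemma}

\begin{proof}
The equation for $e^{\nu t}y_p$ has the kernel $(1-e^{-2\nu(s-t)})/(2\nu)$, of modulus at most $s-t$. Since $p(s)\le Ce^{-2s}$, the $n$th iterate is at most $(C|\lambda|)^n/n!^2$. This proves the first assertion. Solutions of \eqref{itp} are locally $H^2$, so their components along $Y_\ell$ are multiples of $r^{-1/2}y_p$ and $r^{-1/2}y_{p_0}$. The boundary conditions then say that the Wronskian \eqref{D} vanishes. The converse is clear.
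\end{proof}

In Sections 3--5 all indices are admissible. In the new variable this means that $p$ is smooth near $0$ and that, for all $t\ge0$,
\begin{equation}\label{adm}
p-p_0=c_0t^m+O(t^{m+1}),\qquad q=\alpha t+O(t^2),\qquad q\ge c\min(t,1),
\end{equation}
where $m\ge1$, $c_0\ne0$ and $\alpha>0$. We have $\alpha=2-c_0$ if $m=1$, and $\alpha=2$ if $m\ge2$. The last two relations in \eqref{adm} also hold for convex combinations of $p$ and $p_0$, with the corresponding slope.

We shall use Blaschke's theorem in the following form. A bounded holomorphic function in a half-plane $\Re w>R$ vanishes identically if it has distinct zeros $w_n\to\infty$ with $|\arg w_n|\le\pi/4$ and $\sum1/|w_n|=\infty$.

\section{Weyl-Titchmarsh function}

Where $y_p(0)\ne0$, put $M_p(\nu,\lambda)=-y_p'(0)/y_p(0)$ and $\psi_p=y_p/y_p(0)$. By \eqref{D},
\begin{equation}\label{diff}
\frac{D_p}{y_p(0)y_{p_0}(0)}=M_p-M_{p_0}=-\lambda\int_0^\infty(p-p_0)\psi_p\psi_{p_0}\,dt .
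\end{equation}
This difference is much smaller than either term, so we need error bounds that respect the cancellation. We begin with two general lemmas. The symbol $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

Let $H=-d^2/dx^2+U$ with $U\in L^\infty(0,\infty)$, and suppose that $Hy=0$ has an exponentially decaying solution $y\not\equiv0$. For $f\in H^2(0,\infty)$,
\begin{equation}\label{green}
\int_0^\infty(Hf)y\,dx=f'(0)y(0)-f(0)y'(0).
\end{equation}
For $L\ge1$ we call $H$ \emph{$L$-stable} if
\[
\|f\|_{H^1}\le L\bigl(|f(0)|+\|Hf\|\bigr)\qquad\text{for all } f\in H^2(0,\infty).
\]
In that case $y(0)\neq0$, and we set $\psi=y/y(0)$ and $\mathcal M(H)=-\psi'(0)$.

\begin{lemma}\label{compare}
{\rm(i)} If $H$ is $L$-stable, then $\|(1+x)^k\psi\|_{H^1}\le C_kL^{k+1}$ for $k=0,1,\dots$.

{\rm(ii)} Let $H_0,H_1$ be $L$-stable, with $|U_1-U_0|\le\beta L(1+x)^m$. Let $f_0,f_1\in H^2(0,\infty)$ satisfy $f_0(0)=f_1(0)=1$, $\|H_0f_0\|\le\delta$ and $\|H_1f_1-H_0f_0\|\le\beta\delta$. Then
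\[
|\mathcal M(H_1)-\mathcal M(H_0)+f_1'(0)-f_0'(0)|\le C_m\beta\delta L^{m+3}.
\]
\end{lemma}

\begin{proof}
We have $\|H((1+x)^k\psi)\|\le C_k\|(1+x)^{k-1}\psi\|_{H^1}$, and (i) follows by induction. Hence $\|\psi_1-\psi_0\|\le L\|(U_1-U_0)\psi_0\|\le C\beta L^{m+3}$. By \eqref{green}, the quantity in (ii) equals
\[
\int_0^\infty(H_1f_1-H_0f_0)\psi_1\,dx+\int_0^\infty(H_0f_0)(\psi_1-\psi_0)\,dx. \qedhere
\]
\end{proof}

If $y''=u^2V(x)y$, then $n=-y'/y$ satisfies the Riccati equation $n'=n^2-u^2V$. Let $V$ be smooth and non-vanishing near $0$. Each choice of $\sqrt V$ gives a unique formal solution $n=u\sqrt V+\sum_{k\ge1}u^{1-k}n_k(x)$, which we call the Riccati series of $V$.

\begin{lemma}\label{riccati}
Let $V^1=V^0+\beta G$, where $G=gx^m+O(x^{m+1})$ and $m\ge1$. Let $n^0,n^1$ be Riccati series of $V^0,V^1$ with the same value $\sqrt{V(0)}$. Then all coefficients of $n^1-n^0$ are $O(\beta)$, and at $x=0$
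\[
n^1-n^0=\beta u^{1-m}\Bigl(\frac{m!\,g}{(2\sqrt{V(0)})^{m+1}}+O(u^{-1})\Bigr).
\]
The bounds depend only on bounds for $1/V^0$, $1/V^1$ and for derivatives of $V^0,V^1,G$. If $G$ is flat at $0$, the two series agree at $x=0$.
\end{lemma}

\begin{proof}
Write $n^1-n^0=\sum u^{1-k}d_k$ and $n^1+n^0=\sum u^{1-k}s_k$. Subtracting the two Riccati equations gives
\[
s_0d_0=\beta G,\qquad s_0d_k=d_{k-1}'-\sum_{l=1}^ks_ld_{k-l}\quad(k\ge1).
\]
By induction $d_k=O(\beta)$, and for $k\le m$ the function $d_k$ vanishes at $0$ to order $m-k$, with leading coefficient $\beta g\,m!/((m-k)!\,s_0(0)^{k+1})$. If $G$ is flat, so is every $d_k$.
\end{proof}

The first regime is that of real $\nu$ away from glancing.

\begin{lemma}\label{free}
For every $\delta>0$ there is $C_\delta$ such that $D_p(\nu,\lambda)\ne0$ whenever
\[
\nu\ge\tfrac12,\qquad |\lambda|\ge C_\delta,\qquad \Im\lambda\ge\delta|\lambda|^{2/3},\qquad |\lambda-\nu^2|\ge C_\delta|\lambda|^{2/3}.
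\]
\end{lemma}

\begin{proof}
Put $\mu=\lambda-\nu^2$, $\eta=|\mu|/(|\lambda|+\nu^2)\le1$ and $u=\eta|\mu|^{1/2}$. For $0\le s\le1$ let $p_s=p_0+s(p-p_0)$ and $q_s=1-p_s$, evaluated at $t=\eta x$. Equation \eqref{ode} for $p_s$ becomes $H_sy=0$, with potential $u^2V^s$, where
\[
V^s=\frac{\nu^2-\lambda p_s}{|\mu|}=\frac{\lambda q_s-\mu}{|\mu|}=\frac{\nu^2q_s-\mu p_s}{|\mu|}.
\]
Since $|\lambda|\eta\le|\mu|$, there is a fixed interval $[0,x_0]$ on which $|V^s|\ge\frac12$, $p_s\ge\frac12$, and the derivatives of $V^s$ are uniformly bounded. Further, $V^s=V^0+s\beta G$ with $\beta=|\lambda|\eta^m/|\mu|\le1$. Here $G=gx^m+O(x^{m+1})$ with $|g|=|c_0|$, the derivatives of $G$ are bounded on $[0,x_0]$, and $|G|\le Cx^m$ on $[0,\infty)$.

We claim that $H_s$ is $u^3$-stable. Let $f(0)=0$ and
\[
I=\int_0^\infty(H_sf)\bar f\,dx=\|f'\|^2+u^2\int_0^\infty V^s|f|^2dx .
\]
If $\nu^2\ge2|\lambda|$, then $u\asymp\nu$ is large and $\Re V^s\ge\frac13$, so $\|f\|_{H^1}^2\le C|I|$. If $\nu^2<2|\lambda|$, then $u^2\asymp|\mu|^3/|\lambda|^2$ is large and $-\Im V^s\ge c\,u^{-2/3}p_s$. The imaginary and real parts of $I$ give in turn
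\[
u^2\int p_s|f|^2dx\le Cu^{2/3}|I|,\qquad \|f'\|^2+\eta^2\nu^2\int q_s|f|^2dx\le Cu^{2/3}|I| .
\]
Here $\eta\nu\ge c$. Indeed, $\eta\ge\frac13$ if $\nu^2\le|\lambda|/2$, and otherwise $\eta\nu\ge c|\mu||\lambda|^{-1/2}$. As $p_s+q_s=1$, we get $\|f\|_{H^1}^2\le Cu^{2/3}|I|$. For general $f$ subtract $f(0)\chi$, where $\chi$ is a cutoff equal to $1$ near $0$ and supported in $[0,x_0)$. Since $\|H_s\chi\|\le Cu^2$, the claim follows.

In both cases the principal root satisfies $\Re\sqrt{V^s}\ge cu^{-2/3}$ on $[0,x_0]$. Let $n^s$ be the sum of the first $N$ terms of its Riccati series, and put $f_s=\chi\exp(-\int_0^xn^s)$. Then $\Re n^s\ge cu^{1/3}$, so the terms containing derivatives of $\chi$ are $O(u^{-\infty})$. Hence $\|H_sf_s\|\le Cu^{2-N}$ and $\|\partial_s(H_sf_s)\|\le C\beta u^{3-N}$. For large $N$, Lemmas \ref{compare} and \ref{riccati} give
\[
\eta(M_p-M_{p_0})=\mathcal M(H_1)-\mathcal M(H_0)=\beta u^{1-m}\Bigl(\frac{m!\,g}{(2\sqrt{V(0)})^{m+1}}+O(u^{-1})\Bigr).
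\]
This is not zero when $C_\delta$, and hence $u$, is large.
\end{proof}

The second regime is the glancing one. We need it for $\nu$ in the domain
\[
\mathcal G_R=\bigl\{\nu:\ |\nu|>R,\ \cos(\arg\nu)>(\log|\nu|)^{-3/2}\bigr\},
\]
which is close enough to a half-plane for Blaschke's theorem to apply. The zeros of $\Ai$ are real, so for $\Im z>0$ we may define
\begin{equation}\label{F}
A_\alpha(x,z)=\frac{\Ai(\alpha^{1/3}x-\alpha^{-2/3}z)}{\Ai(-\alpha^{-2/3}z)},\qquad
F_p(z)=\int_0^\infty x^mA_\alpha(x,z)A_2(x,z)\,dx .
\end{equation}

\begin{lemma}\label{glancing}
Let $K$ be a compact subset of $\{\Im z>0\}$. If $R$ is large, $\nu\in\mathcal G_R$, $z\in K$ and $\lambda=\nu^2+z\nu^{4/3}$, then $y_p(0)y_{p_0}(0)\ne0$ and, uniformly,
\[
\Phi_p(\nu,z):=-\frac{\nu^{2(m+1)/3}}{c_0\lambda}\,(M_p-M_{p_0})=F_p(z)+O(|\nu|^{-1/2}).
\]
\end{lemma}

\begin{proof}
Let $\theta=\arg\nu$ and $\epsilon=\cos\theta$. Note that $\exp(C\epsilon^{-1/2})=|\nu|^{o(1)}$ on $\mathcal G_R$. With $t=|\nu|^{-2/3}x$, equation \eqref{ode} becomes $Hy=0$, where
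\begin{equation}\label{U}
U=e^{2i\theta}|\nu|^{2/3}q-ze^{4i\theta/3}p=e^{2i\theta}\alpha x-ze^{4i\theta/3}+O\bigl(|\nu|^{-2/3}(1+x)^2\bigr).
\end{equation}
We first show that
\begin{equation}\label{cauchy}
\|f\|_{H^1}\le|\nu|^{o(1)}\bigl(|f(0)|+|f'(0)|+\|Hf\|\bigr),\qquad f\in H^2(0,\infty).
\end{equation}
Put $x_1=C_1/\epsilon$. By \eqref{adm}, $\Re(e^{-i\theta}U)\ge1$ for $x\ge x_1$ if $C_1$ is large. Integration by parts therefore gives
\[
\epsilon\int_{x_1}^\infty(|f'|^2+|f|^2)\,dx\le|f(x_1)f'(x_1)|+\|Hf\|\,\|f\| .
\]
On $[0,x_1]$ we have $U+\alpha x=O(1)$, because $|e^{2i\theta}+1|=2\epsilon$. There $\mathcal E=|f'|^2+(1+\alpha x)|f|^2$ satisfies
\[
\mathcal E'\le C(1+x)^{-1/2}\mathcal E+2\mathcal E^{1/2}|Hf| .
\]
Thus $\mathcal E^{1/2}\le\exp(C\epsilon^{-1/2})(\mathcal E(0)^{1/2}+\|Hf\|)$ on $[0,x_1]$, and \eqref{cauchy} follows.

The function $A(x)=A_\alpha(e^{2i\theta/3}x,z)$ solves the equation obtained by dropping the error term in \eqref{U}. By the Airy asymptotics,
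\[
|A|+|A'|\le C(1+x)^{1/4}\exp(-c\epsilon x^{3/2}+Cx^{1/2}).
\]
Hence $\|(1+x)^kA\|\le|\nu|^{o(1)}$ for every $k$, and $\|HA\|\le|\nu|^{-2/3+o(1)}$.

Normalize the decaying solution by $|y(0)|+|y'(0)|=1$. Then $\|y\|\le|\nu|^{o(1)}$ by \eqref{cauchy}. Taking $f=A$ in \eqref{green} gives $y'(0)=A'(0)y(0)+o(1)$, so $|y(0)|\ge c$. For arbitrary $f$, \eqref{green} now bounds $|f'(0)|$ by $|\nu|^{o(1)}(|f(0)|+\|Hf\|)$. Thus $H$ is $|\nu|^{o(1)}$-stable, and in the variable $x$
\[
\|\psi_p-A\|\le|\nu|^{-2/3+o(1)},\qquad \|(1+x)^k\psi_p\|\le|\nu|^{o(1)} .
\]
The same holds for $p_0$, with $\alpha=2$. Inserting these bounds and \eqref{adm} in \eqref{diff}, we obtain
\[
M_p-M_{p_0}=-\frac{c_0\lambda}{|\nu|^{2(m+1)/3}}\Bigl(\int_0^\infty x^m(A_\alpha A_2)(e^{2i\theta/3}x,z)\,dx+O(|\nu|^{-2/3+o(1)})\Bigr).
\]
By rotation of the contour, the integral equals $e^{-2i(m+1)\theta/3}F_p(z)$.
\end{proof}

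In the third regime $\lambda/\nu^2$ is real and $\nu$ is complex. For small $\eta>0$ put
\begin{equation}\label{scal}
\nu=\eta^{-3/2}u,\qquad \lambda=(1+\eta)\nu^2=\nu^2+u^{2/3}\nu^{4/3},\qquad \beta=\eta^{m-1}.
\end{equation}
With $t=\eta x$, equation \eqref{ode} becomes $y''=u^2V_py$, where
\[
V_p(x)=\frac{1+\eta}{\eta}\,q(\eta x)-1 .
\]
Define
\[
S_p(\eta)=\int_0^\infty(-V_p)_+^{1/2}dx,\qquad
\mathcal U_R=\{u:\ \Re u\ge R,\ 1\le\Im u\le(\Re u)^{1/2}\}.
\]

\begin{lemma}\label{turning}
There is $\eta_0>0$ such that, for every $N>m$ and all large $R$, the following holds uniformly for $u\in\mathcal U_R$ and $0<\eta\le\eta_0$.

{\rm(i)} We have $S_p\asymp1$, $y_p(0)\ne0$ and
\[
\eta M_p=n_p-2i\sigma_p\frac{E_p}{1-E_p}+r_p,\qquad E_p=e^{2i\Theta_p},
\]
where $\Theta_p=S_pu+\frac\pi4+O(u^{-1})$, $\sigma_p=u+O(u^{-1})$ and $r_p=O(u^{-N})$. Up to $O(u^{-N})$, $n_p$ is given by the Riccati series of $V_p$ at $x=0$, with $\sqrt{V_p(0)}=-i$. The same is true for $p_0$.

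{\rm(ii)} With a constant $\kappa_0\ne0$ and with $\omega=(S_p-S_{p_0})/\beta$, we have $|\omega|\asymp1$ and
\begin{align*}
n_p-n_{p_0}&=\beta u^{1-m}\bigl(\kappa_0(1+\eta)+O(u^{-1})\bigr),& \sigma_p-\sigma_{p_0}&=O(\beta u^{1-m}),\\
\Theta_p-\Theta_{p_0}&=\beta\bigl(\omega u+O(u^{-1})\bigr),& r_p-r_{p_0}&=O(\beta u^{-N}).
\end{align*}
The functions $S$, $\sigma$, $\Theta$ and $(\Theta_p-\Theta_{p_0})/\beta$ are holomorphic in $u$ and extend continuously to $\eta=0$.
\end{lemma}

\begin{proof}
Let $G=-(1+\eta)\eta^{-m}(p-p_0)(\eta x)$ and $V=V_{p_0}+\tau G$, where $0\le\tau\le\beta$. Thus $V=V_p$ for $\tau=\beta$, and $|G|\le Cx^m$. By \eqref{adm} we can fix a large $X$ and then a small $\eta_0$ so that $V\ge-1$ everywhere, $V\ge1$ for $x\ge X/2$, and on $[0,X]$
\[
V'\ge c,\qquad -G/c_0\asymp x^m .
\]
On $[0,X]$ the function $V$ is smooth in $(x,\eta,\tau)$ up to $\eta=0$. It has $V(0)=-1$ and a single zero $x_*$. For $S=\int_0^{x_*}\sqrt{-V}\,dx$ we have $\partial_\tau S=-\frac12\int_0^{x_*}G(-V)^{-1/2}dx$. This has a fixed sign and is of size one, so $|\omega|\asymp1$.

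Let $H$ have the potential $u^2V$. For $f(0)=0$ put $I=\int(Hf)\bar f\,dx$. Since $|\Im u^{-2}|\ge|u|^{-3}$, the imaginary part of $u^{-2}I$ gives $\|f'\|^2\le|u||I|$. It follows that $\int V|f|^2dx\le C|I|$, while $\int_0^X|f|^2dx\le X^2\|f'\|^2$. Hence $\|f\|_{H^1}^2\le C|u||I|$. Subtracting a cutoff as in Lemma \ref{free}, we see that $H$ is $|u|^4$-stable.

We construct an approximate solution following \cite{cherry}. The function $Y=(\zeta')^{-1/2}\Ai(u^{2/3}\zeta)$ satisfies
\begin{equation}\label{cherry}
Y''=\bigl(u^2\zeta\zeta'^2-\tfrac12\{\zeta,x\}\bigr)Y,
\end{equation}
where $\{\zeta,x\}$ is the Schwarzian derivative. Take $\zeta=\sum_{k=0}^{N'}u^{-2k}\zeta_k$, where $\zeta_0$ is the smooth increasing solution of $\zeta_0\zeta_0'^2=V$. Then $\frac23(-\zeta_0(0))^{3/2}=S$. We want the coefficient in \eqref{cherry} to be $u^2V+O(u^{-2N'})$. In the variable $\xi=\zeta_0$ this requires $2\xi\,d\zeta_k/d\xi+\zeta_k=h_k(\xi)$, where $h_k$ is smooth and is determined by the preceding terms. The smooth solution is $\zeta_k=\int_0^1h_k(\xi s^2)\,ds$. All $\zeta_k$ depend smoothly on $(\eta,\tau)$.

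For large $w$ near the positive axis, the Airy functions have the modulus and phase form \cite[\S\S9.7, 9.8]{dlmf}
\[
\Bi(-w)+i\Ai(-w)=(\pi\vartheta'(w))^{-1/2}e^{i\vartheta(w)},\qquad
\Ai(-w)=(\pi\vartheta'(w))^{-1/2}\sin\vartheta(w).
\]
Here $\vartheta$ is holomorphic and $\vartheta\sim\frac\pi4+\frac23w^{3/2}(1+c_1w^{-3}+\cdots)$, an expansion that may be differentiated. Put $\Theta(x)=\vartheta(-u^{2/3}\zeta(x))$ and $\sigma=-\Theta'$. Near $x=0$, $Y$ is a multiple of $\sigma^{-1/2}\sin\Theta$. Therefore
\begin{equation}\label{cot}
-\frac{Y'}{Y}=\frac{\sigma'}{2\sigma}+\sigma\cot\Theta=n^--2i\sigma\frac{e^{2i\Theta}}{1-e^{2i\Theta}},\qquad n^\pm=\frac{\sigma'}{2\sigma}\pm i\sigma .
\end{equation}
The functions $\Theta$, $\sigma$ and $n^\pm$ have expansions in powers of $u^{-1}$ which may be differentiated in $x$ and $\tau$. In particular $\Theta(0)=Su+\frac\pi4+O(u^{-1})$ and $\partial_\tau\Theta(0)=u\,\partial_\tau S+O(u^{-1})$.

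The functions $\sigma^{-1/2}e^{\pm i\Theta}$ also solve \eqref{cherry}, so $n^\pm$ satisfy the Riccati equation of $V$ up to $O(u^{-2N'})$. To that order their expansions are thus the two Riccati series of $V$. Since $2i\sigma=n^+-n^-$, Lemma \ref{riccati} gives the assertions about $n=n^-(0)$ and $\sigma=\sigma(0)$.

It remains to bound $r$. Since $\Im u\ge1$, we have $|Y(0)|\ge c|u|^{-1/6}e^{S\Im u}$. On the other hand,
\[
|\Ai(w)|+|\Ai'(w)|\le C(1+|w|)^{1/4}\exp(-\tfrac23\Re w^{3/2}),\qquad |\arg w|\le\pi .
\]
Hence $Y/Y(0)$ and its derivatives $\partial_x$, $\partial_\tau$, $\partial_x\partial_\tau$ are $O(|u|^{C})$ on $[0,X]$, with an exponent independent of $N'$. On $[X/2,X]$ they are $O(e^{-c|u|})$. Let $f=\chi Y/Y(0)$, where $\chi=1$ on $[0,X/2]$ and $\chi$ is supported in $[0,X)$. Then $\|Hf\|$ and $\|\partial_\tau(Hf)\|$ are $O(|u|^{C-2N'})$. For large $N'$, formula \eqref{green} gives $r=\mathcal M(H)+f'(0)=O(u^{-N})$, and Lemma \ref{compare}(ii) gives the bound for $r_p-r_{p_0}$.
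\end{proof}

\section{Non-real transmission eigenvalues}

With the notation \eqref{scal}, put
\[
\mathcal F(u,\eta)=\frac{\eta}{\beta}(M_p-M_{p_0})=-c_0(1+\eta)\,u^{2-2(m+1)/3}\,\Phi_p(\eta^{-3/2}u,u^{2/3}).
\]
By Lemma \ref{glancing}, $\mathcal F$ extends continuously to $\eta=0$, locally uniformly in $u$, with
\begin{equation}\label{limit}
\mathcal F(u,0)=-c_0u^{2-2(m+1)/3}F_p(u^{2/3}).
\end{equation}

\begin{lemma}\label{curves}
If $R$ is large and $0\le\eta\le\eta_0$, all zeros of $\mathcal F(\cdot,\eta)$ in $\mathcal U_R$ are simple. For all large integers $j$ there are continuous functions $u_j:[0,\eta_0]\to\mathcal U_R$, with $u_j(\eta)\ne u_k(\eta)$ for $j\ne k$, such that
\[
\mathcal F(u_j(\eta),\eta)=0,\qquad |u_j(\eta)|\asymp j,\qquad \Im u_j(\eta)\asymp\log j .
\]
\end{lemma}

\begin{proof}
Let the subscript $*$ refer to that one of $p,p_0$ for which $S$ is smaller. Then $E_p-E_{p_0}=\pm\beta E_*Q$, where
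\[
Q=\beta^{-1}\Bigl(1-\exp\bigl(2i\beta(|\omega|u+O(u^{-1}))\bigr)\Bigr).
\]
Since $\beta\le1$ and $\Im u\ge1$, we have $\Re Q\ge c$ and $|Q|\le C|u|$. Subtracting the two formulas in Lemma \ref{turning}(i) and using part (ii), we find
\[
\pm\frac{(1-E_p)(1-E_{p_0})}{2i\sigma_{p_0}}\,\mathcal F=E_*Q-\kappa u^{-m}(1+\varepsilon),\qquad |\varepsilon|\le C\bigl(|u|^{-1}+e^{-c\Im u}\bigr).
\]
Here $\kappa$ is $1+\eta$ times a non-zero constant. All terms are holomorphic in $u$ and continuous in $\eta\in[0,\eta_0]$.

At a zero we have $|E_*|\le C|u|^{-m}$, so $\Im u\ge c\log|u|$. Then $\varepsilon$ is small, so $|E_*|\ge c|u|^{-m-1}$ and $\Im u\le C\log|u|$.

Fix $Y_0$ so that $|\varepsilon|\le\frac12$ for $\Im u\ge Y_0$. In that part of $\mathcal U_R$ define $\mathcal R$ by
\[
2i\Theta_*+\log Q+m\log u-\log\kappa-\log(1+\varepsilon)=2iS_*\bigl(u+\mathcal R(u)\bigr).
\]
The zeros are the solutions of $u+\mathcal R(u)=\pi j/S_*$ with $j\in\mathbb Z$. The bounds for $Q$ give
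\[
|\Re\mathcal R|\le C,\qquad \frac{m}{2S_*}\log|u|-C\le-\Im\mathcal R\le\frac{m+1}{2S_*}\log|u|+C .
\]
As $\Re\mathcal R$ is bounded, $\mathcal R'=O(1/\log|u|)$ wherever $\Im u\asymp\log|u|$. Hence all zeros are simple. Moreover, for suitable constants and large $j$, the map $u\mapsto\pi j/S_*-\mathcal R(u)$ is a contraction of the rectangle
\[
|\Re u-\pi j/S_*|\le C,\qquad c\log j\le\Im u\le C\log j
\]
into itself. Its fixed point $u_j(\eta)$ depends continuously on $\eta$.
\end{proof}

\begin{lemma}\label{zeros}
The numbers $z_j=u_j(0)^{2/3}$ are simple zeros of $F_p$, and $0<\Im z_j\to0$. The strip $0<\Im z\le1$ contains only finitely many multiple zeros of $F_p$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{limit} and Lemma \ref{curves}. The zeros of $F_p$ in the strip are those of the real entire function
\[
P(z)=\int_0^\infty x^m\Ai(\alpha^{1/3}x-\alpha^{-2/3}z)\Ai(2^{1/3}x-2^{-2/3}z)\,dx .
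\]
As $\Re z\to-\infty$ in the strip, the Airy asymptotics give $F_p(z)\sim m!(2\sqrt{-z})^{-m-1}$, so there are no zeros there. For large positive $\Re z$, the point $u=z^{3/2}$ either lies in $\mathcal U_R$, where zeros are simple, or satisfies $0<\Im u<1$. We show that there are no large zeros of the latter kind.

Let $m=1$. Then $P$ is a constant multiple of the Wronskian of the two Airy functions at $x=0$. Hence $P=c(\sin\omega_0u+O(u^{-1}))$ for $|\Im u|\le2$, where $c\neq0$ and $\omega_0=\frac2{3\alpha}-\frac13\ne0$. By Rouch\'e's theorem the large zeros with $|\Im u|\le1$ lie in small discs centred at the points $\pi k/\omega_0$, one in each disc. By symmetry they are real.

Let $m\ge2$. Then $P(z)=c\int_{-\infty}^z(z-s)^m\Ai(-2^{-2/3}s)^2ds$ with $c>0$, and $\Im z=O(x^{-1/2})$, where $x=\Re z$. Integrate along the real axis up to $x$ and then vertically. The Airy function is bounded on this path, and the integral of its square is $O(x^{1/2})$. This gives $P(z)=P(x)(1+o(1))+O(1)$. Since $P(x)\to+\infty$, we get $P(z)\ne0$.
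\end{proof}

\begin{theorem}\label{branch}
Let $\rho$ be admissible. For each large $j$ there are $R_j$ and a holomorphic function $Z_j(\nu)=z_j+O(|\nu|^{-1/2})$ on $\mathcal G_{R_j}$ such that $Z_j(\nu)$ is the only zero of $\Phi_p(\nu,\cdot)$ in a fixed disc about $z_j$. In particular, if
\[
\lambda_j(\nu)=\nu^2+Z_j(\nu)\nu^{4/3},
\]
then $\lambda_j(\ell+\frac12)/b^2$ is a non-real transmission eigenvalue for all large $\ell$.
\end{theorem}

\begin{proof}
Apply Rouch\'e's theorem and the implicit function theorem to Lemma \ref{glancing} at the simple zero $z_j$.
\end{proof}

\begin{remark}
By Lemma \ref{free} with $\delta=1$ and the symmetry $\lambda\mapsto\bar\lambda$, all large eigenvalues satisfy $|\Im\lambda|\le C|\lambda|^{2/3}$. Theorem \ref{branch} shows that the exponent $2/3$ is attained by every admissible index.
\end{remark}

\section{Inverse problem by unlabelled eigenvalues}

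Let $\rho$ and $\tilde\rho$ be admissible indices on balls of radii $b$ and $\tilde b$, and let $\tilde p$ correspond to $\tilde\rho$. We choose $\eta_0$ and $R$ to suit both. The symbols $u_j$, $z_j$, $Z_j$ and $\lambda_j$ always refer to $\rho$. In the next three lemmas we assume that
\begin{equation}\label{hyp}
\tilde b\le b,\quad\text{and}\quad \Sigma(b,\rho)\setminus\bigl(\mathbb R\cup\Sigma(\tilde b,\tilde\rho)\bigr)\ \text{is finite}.
\end{equation}
The first step recovers the radius and the labels.

\begin{lemma}\label{labels}
We have $\tilde b=b$. For each large $j$, $D_{\tilde p}(\nu,\lambda_j(\nu))=0$ for all $\nu$ in a subset of $\mathbb N+\frac12$ of density one.
\end{lemma}

\begin{proof}
Put $\varrho=\tilde b/b\le1$. By Lemma \ref{zeros}, applied to both indices, the line $\Im z=\varrho^{2/3}\Im z_j$ contains no multiple zero of $F_{\tilde p}$ if $j$ is large. Fix such a $j$.

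By \eqref{hyp}, for each large $\nu\in\mathbb N+\frac12$ there is $\nu'\in\mathbb N+\frac12$ with $D_{\tilde p}(\nu',\varrho^2\lambda_j(\nu))=0$. Write
\begin{equation}\label{two}
\varrho^2\lambda_j(\nu)=\nu'^2+z'\nu'^{4/3}.
\end{equation}
Lemma \ref{free} for $\tilde p$ shows that $\nu'=\varrho\nu+O(\nu^{1/3})$ and that $z'$ is bounded. Hence $\Im z'\to\varrho^{2/3}\Im z_j>0$, and Lemma \ref{glancing} gives $F_{\tilde p}(z')=O(\nu^{-1/2})$. Therefore $z'=\tilde z+O(\nu^{-1/2})$, where $\tilde z$ is one of finitely many simple zeros of $F_{\tilde p}$ on the above line. Taking square roots in \eqref{two}, we obtain
\begin{equation}\label{shift}
\nu'=\varrho\nu+h\nu^{1/3}+O(\nu^{-1/6}),\qquad h=\tfrac12\varrho^{1/3}(\varrho^{2/3}z_j-\tilde z)\in\mathbb R .
\end{equation}

If $h\ne0$, the sequence $\varrho\nu+h\nu^{1/3}$, $\nu\in\mathbb N+\frac12$, is uniformly distributed modulo $1$. Indeed, its Weyl sums of length $n$ and frequency $k\ne0$ are $O(n^{1/3})$ by partial summation if $k\varrho\notin\mathbb Z$, and $O(n^{2/3})$ by comparison with an integral if $k\varrho\in\mathbb Z$. Since $\nu'\in\mathbb N+\frac12$, relation \eqref{shift} can hold with $h\ne0$ only on a set of density zero.

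Thus $\nu'=\varrho\nu+o(1)$ on a set of density one. This set contains arbitrarily large pairs $\nu,\nu+1$, so $\varrho$ is an integer. Hence $\varrho=1$, and $\nu'=\nu$ for all large $\nu$ in the set.
\end{proof}

The second step moves this information away from glancing. Put $\nu_j(\eta)=\eta^{-3/2}u_j(\eta)$.

\begin{lemma}\label{continue}
For all large $j$ and all $\eta\in(0,\eta_0]$, we have $M_p=M_{\tilde p}=M_{p_0}$ at the point $\nu=\nu_j(\eta)$, $\lambda=(1+\eta)\nu^2$.
\end{lemma}

\begin{proof}
Fix a large $j$. By Lemma \ref{glancing}, the function $g(\nu)=\Phi_{\tilde p}(\nu,Z_j(\nu))$ is bounded and holomorphic on $\mathcal G_{R'}$ for some $R'$. By Lemma \ref{labels}, it vanishes on a subset of $\mathbb N+\frac12$ of density one. Consider
\[
\phi(w)=w\bigl(1+(\log w)^{-1/4}\bigr),\qquad \Re w>R'' .
\]
As $|w|\to\infty$,
\[
\arg\phi(w)=\arg w\,\Bigl(1-\bigl(\tfrac14+o(1)\bigr)(\log|w|)^{-5/4}\Bigr).
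\]
Since $\frac54<\frac32$, the function $\phi$ maps the half-plane into $\mathcal G_{R'}$ if $R''$ is large. On the real axis $\phi$ is increasing and $\phi(w)\sim w$. So the bounded function $g\circ\phi$ has real zeros $w_n$ with $\sum1/w_n=\infty$. By Blaschke's theorem, $g\equiv0$.

For small $\eta$ we have $\nu_j(\eta)\in\mathcal G_{R'}$, and $u_j(\eta)^{2/3}$ is a zero of $\Phi_p(\nu_j(\eta),\cdot)$ close to $z_j$. By Theorem \ref{branch} it equals $Z_j(\nu_j(\eta))$. Therefore
\begin{equation}\label{vanish}
D_{\tilde p}\bigl(\nu_j(\eta),(1+\eta)\nu_j(\eta)^2\bigr)=0
\end{equation}
for small $\eta$. Now $\nu_j(\eta)$ is a continuous family of simple zeros in $\nu$ of the holomorphic function $D_p(\nu,(1+\eta)\nu^2)$. Hence it is real analytic on $(0,\eta_0]$, and \eqref{vanish} holds on this whole interval. The three Weyl-Titchmarsh functions are finite at these points by Lemma \ref{turning}, so the assertion follows from \eqref{diff}.
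\end{proof}

The third step determines the index near the boundary.

\begin{lemma}\label{collar}
There is $T>0$ such that $p=\tilde p$ on $[0,T]$.
\end{lemma}

\begin{proof}
We first prove that $S_p=S_{\tilde p}$ on $(0,\eta_0]$. Otherwise, by continuity and Lemma \ref{turning}(ii), the three numbers $S_p$, $S_{\tilde p}$, $S_{p_0}$ are distinct for all $\eta$ in some interval $J$.

Fix $\eta\in J$. Let $p_1,p_2$ be any two of $p,\tilde p,p_0$, and put $S=\min(S_{p_1},S_{p_2})$. Let $u=u_j(\eta)$ and $j\to\infty$. Then $\Im u\to\infty$ and $e^{-2S\Im u}\ge|u|^{-C}$. Lemma \ref{continue} and Lemma \ref{turning}(i), with $N$ large, give
\[
|n_{p_1}-n_{p_2}|=2|u|e^{-2S\Im u}(1+o(1)).
\]
By Lemma \ref{riccati}, $p_1-p_2$ cannot be flat at $0$. Let $k$ be its order of vanishing. Since $V_{p_1}-V_{p_2}=-(1+\eta)\eta^{-1}(p_1-p_2)(\eta x)$, the same lemma gives
\[
e^{-2S\Im u}=B(1+\eta)\eta^{k-1}|u|^{-k}(1+o(1)),
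\]
where $B>0$ does not depend on $\eta$. Equivalently,
\begin{equation}\label{three}
\lim_{j\to\infty}|u_j(\eta)|\exp\Bigl(-\frac{2S}{k}\Im u_j(\eta)\Bigr)=\eta\Bigl(B\,\frac{1+\eta}{\eta}\Bigr)^{1/k}.
\end{equation}

Only one value of $S/k$ can make this limit finite and non-zero. So $S/k$ is the same for the three pairs, and then so is the right side of \eqref{three}. As this holds for all $\eta\in J$, the order $k$ is the same for the three pairs. Hence $S$ is the same for the three pairs. This is impossible, because among three distinct numbers the two largest have a greater minimum than the other pairs. Thus $S_p=S_{\tilde p}$.

With $s=\eta/(1+\eta)$ we have
\[
\eta^{3/2}(1+\eta)^{-1/2}S_p(\eta)=\int_0^\infty(s-q(t))_+^{1/2}\,dt .
\]
Convolution with $s^{-1/2}$ turns the right side into $\frac\pi2\int_0^\infty(s-q)_+\,dt$. The derivative of the last integral is the measure of the set $\{q<s\}$. By \eqref{adm}, for small $s$ this measure is the inverse function of $q$. Hence $q=1-\tilde p$ near $0$.
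\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\rho$ and $\tilde\rho$ be admissible refractive indices on balls of radii $b$ and $\tilde b$. If the sets $\Sigma(b,\rho)\setminus\mathbb R$ and $\Sigma(\tilde b,\tilde\rho)\setminus\mathbb R$ differ by at most finitely many points, then $b=\tilde b$ and $\rho=\tilde\rho$ almost everywhere.

If $b=\tilde b$ is known, it suffices that all but finitely many non-real points of $\Sigma(b,\rho)$ belong to $\Sigma(b,\tilde\rho)$.
\end{theorem}

\begin{proof}
After interchanging the two media if necessary, \eqref{hyp} holds. So $b=\tilde b$, and $p=\tilde p$ on $[0,T]$. The Wronskian
\[
W(\nu,\lambda)=y_py_{\tilde p}'-y_p'y_{\tilde p}
\]
is then independent of $t\in[0,T]$.

By \eqref{adm}, for all small $\eta>0$ the functions $1-(1+\eta)p$ and $1-(1+\eta)\tilde p$ are positive on $[T,\infty)$. Fix such an $\eta$, and let $\lambda=(1+\eta)\nu^2$ with $\Re\nu>0$. Then
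\[
-\frac{y_p'(T)\overline{y_p(T)}}{\nu}=\frac1\nu\int_T^\infty|y_p'|^2dt+\nu\int_T^\infty\bigl(1-(1+\eta)p\bigr)|y_p|^2dt
\]
has positive real part. Hence $\mu(\nu)=-y_p'(T)/(\nu y_p(T))$ is holomorphic in the right half-plane, and $\Re\mu>0$. The same holds for the corresponding function $\tilde\mu$.

By Lemma \ref{continue}, $W$ vanishes at the points $\nu=\nu_j(\eta)$. So does the bounded function $(1+\mu)^{-1}-(1+\tilde\mu)^{-1}$. By Lemma \ref{curves}, these points are distinct, $|\nu_j(\eta)|\asymp j$ and $\arg\nu_j(\eta)\to0$. Blaschke's theorem gives $\mu\equiv\tilde\mu$, that is, $W(\nu,(1+\eta)\nu^2)=0$ for all $\nu$.

This holds for all small $\eta>0$. Thus for fixed $\nu>0$ the entire function
\[
W(\nu,\lambda)=-\lambda\int_0^\infty(p-\tilde p)y_py_{\tilde p}\,dt
\]
of $\lambda$ vanishes on an interval, and hence identically. Its derivative at $\lambda=0$ gives $\int_0^\infty(p-\tilde p)e^{-2\nu t}dt=0$ for all $\nu>0$. Therefore $p=\tilde p$ almost everywhere.
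\end{proof}

\section{Inverse problem by labelled eigenvalues}

In this section the radius $b$ is given, and (A) and (B) are replaced by the following condition:
\begin{itemize}
\item[(C)] $\rho$ has a limit $\rho(0)$ at $r=0$, and on some interval $(b-\delta,b)$ the function $\rho-1$ is either positive almost everywhere or negative almost everywhere.
\end{itemize}
This allows a jump at the boundary, contact of infinite order, and trapped rays. As in \cite{ccg}, we use the behaviour for large $\lambda$ to compare the constants in the Hadamard factorizations for different $\ell$.

\begin{lemma}\label{ratio}
Assume {\rm(C)}, and let $\nu,\nu'>0$. There is a constant $C(\nu,\nu')>0$, independent of $\rho$, such that
\[
\frac{D_p(\nu',-k^2)}{D_p(\nu,-k^2)}=C(\nu,\nu')\,k^{2(\nu-\nu')}\rho(0)^{(\nu-\nu')/2}(1+o(1)),\qquad k\to+\infty .
\]
\end{lemma}

\begin{proof}
For $\lambda=-k^2$ the solution $y_p$ is positive. The function $M(t;\nu)=-y_p'(t)/y_p(t)$ is the minimum of $\int_t^\infty(f'^2+(\nu^2+k^2p)f^2)\,ds$ over all $f$ with $f(t)=1$. Restricting the integral to $[t,t+1]$, and testing with $f=e^{-\nu(s-t)}$, we get
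\begin{equation}\label{Mb}
M(t;\nu)\ge c(1+ke^{-t}),\qquad 0\le M(t;\nu)-\nu\le Ck^2e^{-2t}.
\end{equation}
By Green's formula and the first of these bounds,
\begin{equation}\label{Md}
M(t;\nu')-M(t;\nu)=(\nu'^2-\nu^2)\int_t^\infty\frac{y_p(s;\nu)y_p(s;\nu')}{y_p(t;\nu)y_p(t;\nu')}\,ds=O\Bigl(\frac1{1+ke^{-t}}\Bigr).
\end{equation}

We have $\log y_p(0;\nu)=\int_0^\infty(M(t;\nu)-\nu)\,dt$. Put $t_k=\log(k\sqrt{\rho(0)})$, so that $k^2p(t_k+s)\to e^{-2s}$. By \eqref{jost}, $M(t_k+s;\nu)$ converges for each $s$ to a limit independent of $\rho$. Use dominated convergence, with \eqref{Md} for $s<0$ and \eqref{Mb} for $s>0$. This gives
\[
\log\frac{y_p(0;\nu')}{y_p(0;\nu)}=(\nu-\nu')t_k+C_1(\nu,\nu')+o(1),
\]
with $C_1$ independent of $\rho$. The same formula holds for $p_0$, with $\rho(0)=1$.

By \eqref{diff}, it remains to show that the values of $\int_0^\infty(p-p_0)\psi_p\psi_{p_0}dt$ at $\nu'$ and at $\nu$ have ratio tending to $1$. Let $p-p_0$ have a fixed sign on $(0,t_1)$. The product $\psi_p\psi_{p_0}$ is positive and decreasing, and by \eqref{Mb} its logarithmic derivative is at most $-ck$ on $(0,t_1)$. So the integral over $(t_1,\infty)$ is $O(e^{-ck})$ times the integral over $(0,t_1)$. On $(0,t_1)$, replacing $\nu$ by $\nu'$ multiplies $\psi_p\psi_{p_0}$ by $1+O(1/k)$, by \eqref{Md}.
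\end{proof}

\begin{theorem}\label{labelled}
Let $\rho$ and $\tilde\rho$ satisfy {\rm(C)} on the same ball. Let $\mathcal L$ be a set of positive integers with $\sum_{\ell\in\mathcal L}1/\ell=\infty$. Suppose that for each $\ell\in\mathcal L$ the functions $D_p(\ell+\frac12,\cdot)$ and $D_{\tilde p}(\ell+\frac12,\cdot)$ have the same zeros in $\mathbb C\setminus\{0\}$, with the same multiplicities. Then $\rho=\tilde\rho$ almost everywhere.
\end{theorem}

\begin{proof}
Put $h=p-p_0$ and $\tilde h=\tilde p-p_0$, both extended by zero to $t<0$. By \eqref{jost} and \eqref{D}, $D_p=-\lambda(d_0+\lambda d_1+\cdots)$, where
\begin{align*}
d_0(\nu)&=\int_0^\infty e^{-2\nu t}h(t)\,dt,\\
d_1(\nu)&=-\int_0^\infty e^{-2\nu t}\Bigl(\int_0^th\,ds\Bigr)\Bigl(\int_t^\infty(p+p_0)\,ds\Bigr)dt .
\end{align*}
Define $\tilde d_0,\tilde d_1$ in the same way. By (C), $d_0$ and $\tilde d_0$ do not vanish for large real $\nu$. The characteristic functions have order at most $\frac12$ in $\lambda$, so Hadamard's theorem gives
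\begin{equation}\label{had}
\tilde d_0(\nu)D_p(\nu,\lambda)=d_0(\nu)D_{\tilde p}(\nu,\lambda)
\end{equation}
for $\nu=\ell+\frac12$ and all large $\ell\in\mathcal L$. For fixed $\lambda$ both sides are bounded in $\Re\nu>0$, by Lemma \ref{basic}. By Blaschke's theorem, \eqref{had} holds for all such $\nu$.

Lemma \ref{ratio} now shows that, for large real $\nu$,
\[
\tilde d_0(\nu)=\gamma e^{-2\nu t_0}d_0(\nu),\qquad t_0=\tfrac14\log\bigl(\tilde\rho(0)/\rho(0)\bigr),
\]
with a constant $\gamma\ne0$. Hence $\tilde h(t)=\gamma h(t-t_0)$. The supports of $h$ and $\tilde h$ both begin at $0$, so $t_0=0$ and $\tilde h=\gamma h$.

By \eqref{had} we also have $\tilde d_1=\gamma d_1$. Inverting the Laplace transform, we obtain
\[
\Bigl(\int_0^th\,ds\Bigr)\int_t^\infty(\tilde p-p)\,ds=0\qquad\text{for all }t>0 .
\]
By (C) the first factor is not zero for small $t>0$. Therefore $\tilde p=p$ almost everywhere near $0$. This forces $\gamma=1$, and so $\tilde p=p$.
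\end{proof}

\end{document}
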